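\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hopf}{\mathbf{Hopf}_{K,coc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hker}{Hker}

\begin{document}

\title[Cocommutative Hopf algebras are semi-abelian]{A short proof that cocommutative Hopf algebras form a semi-abelian category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof that the category of cocommutative Hopf algebras over any field is semi-abelian. It imitates the choice of coset representatives in a group: every Hopf subalgebra is a module retract, and a retraction yields an explicit section of the quotient map. No structure theorem, correspondence theorem or flatness argument is needed.
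\end{abstract}

\maketitle

\section{Introduction}

By a theorem of M. Takeuchi \cite{T72}, the Hopf algebras over a field $K$ that are both commutative and cocommutative form an abelian category. M. Gran, G. Kadjo and J. Vercruysse \cite{GKV} found a non-commutative counterpart: in characteristic zero, the category $\Hopf$ of cocommutative Hopf $K$-algebras is semi-abelian \cite{JMT}. They report that C. Berger and S. Lack reached this conclusion independently. The proof in \cite{GKV} passes to groups and Lie algebras through the Cartier--Gabriel--Kostant--Milnor--Moore decomposition.

The closest earlier work is that of Gran, F. Sterck and Vercruysse \cite{GSV}, who removed the hypothesis on the characteristic. Their proof takes as its input K. Newman's bijection \cite{Newman} between the Hopf subalgebras of a cocommutative Hopf algebra and its left ideals that are coideals. A. Sciandra and Z. Zuo \cite{SZ} extend that bijection, and with it the theorem, to Hopf monoids satisfying faithful flatness and coflatness conditions. D. Forsman \cite{Forsman} treats the dual case of commutative Hopf algebras by means of the flatness and correspondence theorems of \cite{T72}.

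In this article we prove, without any of these inputs, that $\Hopf$ is homological (Section \ref{homological}) and semi-abelian (Theorem \ref{main}) for every field $K$. The idea is visible for a normal subgroup $N$ of a group $G$. A choice of coset representatives gives a map $\gamma\colon G\to N$ with $\gamma(an)=\gamma(a)n$, and $a\mapsto\gamma(a^{-1})a$ then induces a section of $G\to G/N$. For Hopf algebras, a map $\gamma$ can be built by adjoining one eigenvector at a time (Lemma \ref{retraction}), and the same formula gives a section. This section lifts elements through an arbitrary pullback, and it shows that normal Hopf subalgebras are kernels. Together with the injectivity of monomorphisms, this is all that regularity and exactness require.

The individual ingredients are classical. The extension step in Lemma \ref{retraction} is the idea behind D. Radford's theorem that pointed Hopf algebras are free over their Hopf subalgebras \cite{Radford}. The passage from module retractions to comodule sections belongs to the theory of Takeuchi \cite{T79} and Y. Doi \cite{Doi}; see \cite[Section 2]{Skryabin}. Lemma \ref{injective} is also known (compare \cite{NT}), and the proof of protomodularity is D. Bourn's \cite{Bourn}. We prove each of these facts in the small form in which it is used. Our contribution is the direct route from them to the theorem, which replaces both Newman's theorem and the deduction of pullback stability from it in \cite{GSV}.

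We end by recovering the two other results of \cite{GKV}: action representability (Corollary \ref{action}) and a torsion theory (Section \ref{torsion}). Neither plays a part in the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Semi-abelian categories}

A finitely complete category is \emph{regular} if each morphism is a regular epimorphism followed by a monomorphism, and regular epimorphisms are stable under pullback. It is \emph{Barr-exact} if, in addition, each equivalence relation is a kernel pair. A pointed finitely complete category is \emph{protomodular} if the Split Short Five Lemma holds: a morphism of split epimorphisms that is invertible on the kernels and on the codomains is invertible. A pointed, regular, protomodular category is \emph{homological}. It is \emph{semi-abelian} if it is also Barr-exact and has binary coproducts.

\subsection{The category $\Hopf$}\label{category}

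Let $K$ be any field. All coalgebras and Hopf algebras are cocommutative, so the antipode $S$ is a coalgebra morphism and $S^2=\id$. We write $\Delta(a)=a_1\ot a_2$ and $A^+=\ker\epsilon$. We first recall some formal facts (see also \cite[Section 2]{GSV}).

\smallskip\noindent\emph{Limits and coproducts.}
The zero object is $K$. The product of $A$ and $C$ is $A\ot C$, with projections $\id\ot\epsilon$ and $\epsilon\ot\id$. The pullback of $f\colon A\to B$ and $h\colon C\to B$ is the Hopf subalgebra
\begin{equation}\label{pullback}
A\times_BC=\Big\{\sum a\ot c\in A\ot C\ \Big|\ \sum a_1\ot f(a_2)\ot c=\sum a\ot h(c_1)\ot c_2\Big\}.
\end{equation}
In particular, the categorical kernel of $f$ is
\[
\Hker f=\{a\in A\mid a_1\ot f(a_2)=a\ot1\}.
\]
We keep the notation $\ker f$ for the linear kernel. These limits are also limits of cocommutative coalgebras.

The coproduct of $A$ and $C$ is their free product as algebras. Indeed, $\Delta$ and $\epsilon$ extend to it multiplicatively and $S$ anti-multiplicatively, and it suffices to check the axioms and the universal property on generators.

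\smallskip\noindent\emph{Points.}
For a coalgebra $X$, the coalgebra morphisms $X\to A$ form a group $A(X)$, with product $(\alpha\beta)(x)=\alpha(x_1)\beta(x_2)$ and inverse $\alpha^{-1}=S\circ\alpha$. The functors $A\mapsto A(X)$ preserve finite limits, and by the Yoneda lemma they jointly reflect monomorphisms and isomorphisms.

\smallskip\noindent\emph{Quotients.}
A Hopf subalgebra $N\subseteq A$ is \emph{normal} if $a_1nS(a_2)\in N$ for all $a\in A$ and $n\in N$. This holds whenever every $N(X)$ is normal in $A(X)$: take $X=A\ot N$ and conjugate the second projection by the first. In particular, kernels are normal.

If $N$ is normal, the identity $an=(a_1nS(a_2))a_3$ gives $AN^+\subseteq N^+A$. The coideal $N^+A$ is therefore a two-sided ideal stable under $S$. The resulting morphism of Hopf algebras $q\colon A\to A/N^+A$ is the cokernel of the inclusion of $N$, and
\begin{equation}\label{qn}
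q(na)=\epsilon(n)q(a)\qquad(n\in N,\ a\in A).
\end{equation}

\smallskip
Beyond these formalities we need one fact of linear algebra.

\begin{lemma}\label{eigenvector}
Let $K$ be algebraically closed, and let $(V,\rho)$ be a non-zero right comodule over a coalgebra $C$. Then $\rho(v)=v\ot g$ for some non-zero $v\in V$ and some group-like $g\in C$.
\end{lemma}

\begin{proof}
Like every comodule, $V$ is a union of finite-dimensional subcomodules. The operators $(\id\ot\varphi)\rho$, for $\varphi\in C^*$, preserve these subcomodules and commute, by cocommutativity. So they have a common eigenvector $v$. This means that $\rho(v)=v\ot g$ for some $g$, which is group-like by the comodule axioms.
\end{proof}

\section{The category of cocommutative Hopf algebras is homological}\label{homological}

\subsection{Protomodularity}\label{protomodular}

Consider a morphism of split epimorphisms in $\Hopf$ that is invertible on the kernels and on the codomains. Each functor $A\mapsto A(X)$ takes it to a diagram of groups with the same properties, whose middle arrow is bijective by the Split Short Five Lemma for groups. Since these functors jointly reflect isomorphisms, $\Hopf$ is protomodular.

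\subsection{Retractions and sections}

\begin{lemma}\label{retraction}
For every Hopf subalgebra $N\subseteq A$ there is a linear map $\gamma\colon A\to N$ such that
\begin{equation}\label{gamma}
\gamma(1)=1,\qquad\epsilon\circ\gamma=\epsilon,\qquad\gamma(an)=\gamma(a)n\quad\text{for all }n\in N\text{ and all }a.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $K$ is algebraically closed. Consider the pairs $(F,\gamma)$ where $F$ is a right $N$-submodule of $A$ containing $N$ with $\Delta(F)\subseteq F\ot A$, and $\gamma\colon F\to N$ satisfies \eqref{gamma}. One such pair is $(N,\id)$, and Zorn's lemma gives a pair $(F,\gamma)$ that is maximal under extension.

Assume $F\neq A$. The quotient $V=A/F$ is a right $N$-module and a right $A$-comodule. Choose $v$ and $g$ as in Lemma \ref{eigenvector}. Since $\Delta$ is multiplicative,
\[
\rho(vn)=vn_1\ot gn_2\qquad(n\in N),
\]
so $vN$ is a subcomodule. If $vn=0$, then $vn_1\ot n_2=0$ in $V\ot N$, because $g$ is invertible. Applying the map $w\ot k\mapsto wS(k_1)\ot k_2$ gives $v\ot n=0$, so $n=0$.

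Lift $v$ to $x\in A$. We have shown that the sum $F'=F\oplus xN$ is direct, that $xN$ is free on $x$, and that $\Delta(F')\subseteq F'\ot A$. Setting $\gamma(xn)=\epsilon(x)n$ extends $\gamma$ to $F'$ and preserves \eqref{gamma}. This contradicts maximality, so $F=A$.

For general $K$, let $\overline\gamma$ be such a map for $N\ot\overline K\subseteq A\ot\overline K$, where $\overline K$ is an algebraic closure. Choose a $K$-linear map $\lambda\colon\overline K\to K$ with $\lambda(1)=1$. Then $\gamma(a)=(\id\ot\lambda)\overline\gamma(a\ot1)$ satisfies \eqref{gamma}.
\end{proof}

\begin{proposition}\label{section}
Let $N\subseteq A$ be a normal Hopf subalgebra, with quotient $q\colon A\to Q=A/N^+A$. Then $\Hker q=N$, and there is a linear map $s\colon Q\to A$ with $q\circ s=\id$ and
\begin{equation}\label{colinear}
s(y)_1\ot q(s(y)_2)=s(y_1)\ot y_2\qquad(y\in Q).
\end{equation}
\end{proposition}

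\begin{proof}
Take $\gamma$ as in Lemma \ref{retraction} and put
\[
s(q(a))=\gamma(S(a_1))\,a_2 .
\]
This is well defined: replacing $a$ by $na$, with $n\in N$, turns the right-hand side into
\[
\gamma\big(S(a_1)S(n_1)\big)n_2a_2=\gamma(S(a_1))\,S(n_1)n_2\,a_2=\epsilon(n)\,\gamma(S(a_1))\,a_2,
\]
which vanishes for $n\in N^+$. By \eqref{qn}, we have $qs(q(a))=\epsilon(a_1)q(a_2)=q(a)$. Also by \eqref{qn}, the map $(\id\ot q)\Delta$ is left $N$-linear. It therefore sends $s(q(a))$ to $\gamma(S(a_1))a_2\ot q(a_3)$, which is \eqref{colinear}.

Clearly $N\subseteq\Hker q$. Conversely, let $a\in\Hker q$, so that $q(a_1)\ot a_2=1\ot a$. Since $s(1)=1$,
\[
S(a)=s(q(a_1))\,S(a_2)=\gamma(S(a_1))\,a_2S(a_3)=\gamma(S(a))\in N .
\]
Hence $a=S^2(a)\in N$.
\end{proof}

\subsection{Regularity}

\subsubsection{The factorization of a morphism}

\begin{lemma}\label{injective}
A morphism $f\colon A\to B$ with $\Hker f=K$ is injective. In particular, monomorphisms are injective.
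\end{lemma}

\begin{proof}
Both $\Hker f$ and $\ker f$ are kernels of linear maps and commute with extension of scalars, so we may take $K$ algebraically closed. Each homomorphism $A(X)\to B(X)$ has trivial kernel. So $f$ is a monomorphism, and its kernel pair is the diagonal: $A\times_BA=\Delta(A)$.

The map $f$ is a morphism of right $B$-comodules for the coaction $(\id\ot f)\Delta$ on $A$. If $\ker f\neq0$, Lemma \ref{eigenvector} gives a non-zero $x\in\ker f$ with $x_1\ot f(x_2)=x\ot g$. By cocommutativity and \eqref{pullback}, $x\ot x$ lies in $A\times_BA$, so $x\ot x=\Delta(z)$ for some $z$. Applying $\epsilon\ot\id$ gives $z=\epsilon(x)x=\epsilon(f(x))x=0$. Thus $x\ot x=0$, a contradiction.
\end{proof}

\begin{proposition}\label{factorization}
Every morphism $f\colon A\to B$ factors as $f=m\circ q$, where $q\colon A\to Q$ is the quotient by $N=\Hker f$ and $m$ is injective. The regular epimorphisms are the surjective morphisms, and each of them is the cokernel of its kernel.
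\end{proposition}

\begin{proof}
The morphism $m$ exists because $q$ is a cokernel. Let $y\in\Hker m$. Applying $\id\ot m$ to \eqref{colinear} gives
\[
s(y)_1\ot f(s(y)_2)=s(y_1)\ot m(y_2)=s(y)\ot1 .
\]
So $s(y)\in N$ and $y=qs(y)\in q(N)=K$. By Lemma \ref{injective}, $m$ is injective. If $f$ is either surjective or a regular epimorphism, then the monomorphism $m$ is invertible, so $f$ is both a surjection and the cokernel of $N$.
\end{proof}

\subsubsection{Pullback stability}

\begin{theorem}\label{regular}
Regular epimorphisms in $\Hopf$ are stable under pullback. Consequently, $\Hopf$ is homological.
\end{theorem}

\begin{proof}
By Proposition \ref{factorization}, it suffices to show that the projection $A\times_QC\to C$ is surjective when $q\colon A\to Q$ is a quotient as in Proposition \ref{section} and $h\colon C\to Q$ is any morphism. Let $c\in C$. The element
\[
s(h(c_1))\ot c_2
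\]
lies in $A\times_QC$, since by \eqref{colinear} both sides of the equation in \eqref{pullback} equal $s(h(c_1))\ot h(c_2)\ot c_3$. Its projection to $C$ is $c$, since $\epsilon s=\epsilon qs=\epsilon$. The last assertion now follows from Section \ref{protomodular} and Proposition \ref{factorization}.
\end{proof}

\section{The category of cocommutative Hopf algebras is semi-abelian}\label{exact}

Only the effectiveness of equivalence relations is still missing. By Lemma \ref{injective}, an equivalence relation on $A$ is a Hopf subalgebra $R\subseteq A\ot A$, and it contains $\Delta(A)$ by reflexivity. Define a Hopf subalgebra $N\subseteq A$ by $N\ot1=R\cap(A\ot1)$.

For every coalgebra $X$, the subgroup $R(X)$ of $A(X)\times A(X)$ contains the diagonal, and $N(X)=\{\alpha\mid(\alpha,1)\in R(X)\}$. The identities
\[
(\beta\alpha\beta^{-1},1)=(\beta,\beta)(\alpha,1)(\beta,\beta)^{-1},\qquad(\alpha,\beta)=(\alpha\beta^{-1},1)(\beta,\beta)
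\]
show that $N(X)$ is normal in $A(X)$, and that $(\alpha,\beta)\in R(X)$ exactly when $\alpha\beta^{-1}\in N(X)$. Thus $N$ is normal, and by Proposition \ref{section} it is the kernel of its quotient $q\colon A\to Q$. It follows that
\[
(\alpha,\beta)\in R(X)\iff q\circ\alpha=q\circ\beta .
\]
The subcoalgebras $R$ and $A\times_QA$ of $A\ot A$ have the same points, so they are equal, and $R$ is the kernel pair of $q$. Together with Theorem \ref{regular} and the coproducts of Section \ref{category}, this proves the main result.

\begin{theorem}\label{main}
The category $\Hopf$ is semi-abelian for every field $K$, and in particular for every field of characteristic zero.
\end{theorem}

The following consequence is drawn exactly as in \cite{GKV,GSV}.

\begin{corollary}\label{action}
The category $\Hopf$ is action representable.
\end{corollary}

\begin{proof}
If the internal groups in a finitely complete cartesian closed category form a semi-abelian category, then the latter is action representable \cite[Theorem 4.4]{BJK}. Cocommutative coalgebras form such a cartesian closed category \cite{GP}, and $\Hopf$ is its category of internal groups.
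\end{proof}

\section{A torsion theory in the category $\Hopf$}\label{torsion}

For completeness we derive the torsion theory of \cite{GKV}. Here, as there, $K$ is algebraically closed of characteristic zero. Let $\mathbf T$ consist of the Hopf algebras generated by primitive elements, and $\mathbf F$ of those isomorphic to group algebras. The argument is the classical one by irreducible components and the convolution logarithm; see \cite{Cartier,Patras}.

\begin{theorem}
The pair $(\mathbf T,\mathbf F)$ is a hereditary torsion theory. That is, every Hopf algebra has a quotient in $\mathbf F$ with kernel in $\mathbf T$, every morphism from an object of $\mathbf T$ to an object of $\mathbf F$ is zero, and $\mathbf T$ is closed under subobjects.
\end{theorem}

\begin{proof}
Let $G$ be the group of group-like elements of a Hopf algebra $H$. The commuting operators of Lemma \ref{eigenvector} split $H$ into generalized eigenspaces, $H=\bigoplus_{g\in G}H^g$. Here $H^g$ is the sum of the finite-dimensional subcomodules whose composition factors are all isomorphic to $Kg$. Each $H^g$ is a subcoalgebra, by cocommutativity, and $H^gH^{g'}\subseteq H^{gg'}$, because multiplication is a comodule map. So $p(x)=\epsilon(x)g$ for $x\in H^g$ defines a surjective morphism $p\colon H\to K[G]$, and $\Hker p=H^1$.

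We claim that $H\in\mathbf T$ if and only if $G=\{1\}$. Primitive elements lie in the subalgebra $H^1$, which gives one direction. Conversely, let $H=H^1$. By induction along a composition series, a convolution product of $d$ linear maps vanishing at $1$ is zero on every subcomodule of dimension at most $d$. The series $\log$ and $\exp$ therefore make sense for convolution; put $e=\log(\id)$. The algebra maps $i(x)=x\ot1$ and $j(x)=1\ot x$ commute under convolution, and their product is $\Delta$. Hence
\[
\Delta\circ e=\log\Delta=\log i+\log j=i\circ e+j\circ e .
\]
So $e$ takes primitive values, and $\id=\exp(e)$ shows that these generate $H$.

By the claim, $\Hker p$ lies in $\mathbf T$, and $\mathbf T$ is closed under subobjects. Finally, a group algebra has no non-zero primitive element, so every morphism from $\mathbf T$ to $\mathbf F$ is zero.
\end{proof}

\begin{thebibliography}{99}

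\bibitem{BJK} F. Borceux, G. Janelidze and G. M. Kelly, \emph{Internal object actions}, Comment. Math. Univ. Carolin. 46 (2005), 235--255.

\bibitem{Bourn} D. Bourn, \emph{Normalization equivalence, kernel equivalence and affine categories}, Lecture Notes in Math. 1488, Springer, 1991, 43--62.

\bibitem{Cartier} P. Cartier, \emph{A primer of Hopf algebras}, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 537--615.

\bibitem{Doi} Y. Doi, \emph{Unifying Hopf modules}, J. Algebra 153 (1992), 373--385.

\bibitem{Forsman} D. Forsman, \emph{On the semi-abelianness of affine group schemes}, arXiv:2602.21060 (2026).

\bibitem{GKV} M. Gran, G. Kadjo and J. Vercruysse, \emph{A torsion theory in the category of cocommutative Hopf algebras}, Appl. Categ. Structures 24 (2016), 269--282; arXiv:1502.03130.

\bibitem{GSV} M. Gran, F. Sterck and J. Vercruysse, \emph{A semi-abelian extension of a theorem by Takeuchi}, J. Pure Appl. Algebra 223 (2019), 4171--4190.

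\bibitem{GP} L. Grunenfelder and R. Par\'e, \emph{Families parametrized by coalgebras}, J. Algebra 107 (1987), 316--375.

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{NT} C. N\u{a}st\u{a}sescu and B. Torrecillas, \emph{Torsion theories for coalgebras}, J. Pure Appl. Algebra 97 (1994), 203--220.

\bibitem{Newman} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975), 1--15.

\bibitem{Patras} F. Patras, \emph{L'alg\`ebre des descentes d'une big\`ebre gradu\'ee}, J. Algebra 170 (1994), 547--566.

\bibitem{Radford} D. E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra 45 (1977), 266--273.

\bibitem{SZ} A. Sciandra and Z. Zuo, \emph{On the semi-abelianness of cocommutative Hopf monoids}, arXiv:2603.22200 (2026).

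\bibitem{Skryabin} S. Skryabin, \emph{On Takeuchi's correspondence}, arXiv:2501.06045 (2025).

\bibitem{T72} M. Takeuchi, \emph{A correspondence between Hopf ideals and sub-Hopf algebras}, Manuscripta Math. 7 (1972), 251--270.

\bibitem{T79} M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979), 452--471.

\end{thebibliography}

\end{document}
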